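\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathfrak M}

\title{Lacunary Discrete Circular Maximal Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain sharp bounds for discrete spherical maximal functions in dimension two.
Let $A_\lambda$ be the average over the points of $\mathbb Z^2$ on the circle of radius $\lambda$.
No infinite set of radii has a maximal function bounded on $\ell^p$ with $p<\infty$.
The unavoidable loss, however, is only an iterated logarithm.
There are radii $\lambda_k\sim 2^{2^k}$ for which
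\[
\Bigl\|\sup_{k\le K}|A_{\lambda_k}|\Bigr\|_{\ell^p(\mathbb Z^2)\to\ell^p(\mathbb Z^2)}\simeq(\log^*K)^{1/p},\qquad 1<p<\infty,
\]
and no radii of this size do better.
Bourgain's circular maximal theorem has a similar analogue for $p>2$.
In place of the circle method, we prove a Weyl inequality for a single circle.
If $\lambda^2$ is the product of the first $k$ primes congruent to $1$ modulo $4$, the exponential sum over its $2^{k+2}$ lattice points saves a factor $\exp(-k^{1-\epsilon})$, uniformly on the minor arcs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the discrete spherical maximal operator in the plane.
Identify $\mathbb Z^2$ with $\OO=\mathbb Z[i]$, and put $S_n=\{z\in\OO:|z|^2=n\}$.
Call $\lambda\ge1$ a \emph{lattice radius} if $S_{\lambda^2}$ is not empty.
For a set $\Lambda$ of lattice radii, define
\[
A_\lambda f(x)=\frac1{|S_{\lambda^2}|}\sum_{z\in S_{\lambda^2}}f(x-z),
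\qquad A_\Lambda f=\sup_{\lambda\in\Lambda}|A_\lambda f| .
\]

In dimensions $d\ge5$, Magyar, Stein and Wainger \cite{MSW} showed that the supremum over all radii is bounded on $\ell^p(\mathbb Z^d)$ for $p>\frac d{d-2}$.
Sparse sets of radii were taken up by Hughes \cite{H1}, who reached $d=4$, and by Cook \cite{Cook}, who found sequences that are good for every $p>1$.
Kesler, Lacey and Mena \cite{KLM} proved that all lacunary sequences are good for $p>\frac{d-2}{d-3}$, and that $\lambda_k^2=\mu_k!$ is good for all $p>1$ when $\log\mu_k/\log k\to\infty$.
See \cite{AM,CH,H2,LLLS} for later work.

These results come from the circle method, and use at least four variables.
The set $S_n$ has only $n^{O(1/\log\log n)}$ points, and we know of no earlier upper bound in the plane beyond the trivial $\|A_\Lambda\|_{p\to p}\le|\Lambda|^{1/p}$.

The quantity that governs the planar problem grows very slowly.
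Let $\log^*\lambda$ be the number of times that the logarithm must be applied to $\lambda$ to reach a number at most $1$.
Let $\tau(\Lambda)$ be the number of distinct values of $\log^*$ on $\Lambda$.

\begin{theorem}\label{t:lower}
For every finite set $\Lambda$ of lattice radii and every $1\le p<\infty$,
\[
\|A_\Lambda\|_{p\to p}\gtrsim\tau(\Lambda)^{1/p}.
\]
In particular, $A_\Lambda$ is unbounded on $\ell^p(\mathbb Z^2)$ whenever $\Lambda$ is infinite.
\end{theorem}

Our main result is that this lower bound is attained, by a small perturbation of any sufficiently sparse sequence of real radii.
Say that $\{t_k\}$ is \emph{lacunary} if $\inf_k t_{k+1}/t_k>1$.

\begin{theorem}\label{t:upper}
Let $\{t_k\}$ be an increasing sequence of positive reals with $\log\log t_k\ge k^c$, for some $c>0$ and all large $k$.
There are lattice radii $\lambda_k$, with $\lambda_k/t_k\to1$, so that
\[
\|A_\Lambda\|_{p\to p}\simeq\tau(\Lambda)^{1/p}\qquad\text{for all finite }\Lambda\subset\{\lambda_k\}.
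\]
This holds for $2<p<\infty$, and for $1<p<\infty$ if $\{t_k\}$ is lacunary.
The implied constants do not depend on $\Lambda$.
\end{theorem}

For $t_k=2^{2^k}$, the first $K$ radii give a norm $\simeq(\log^*K)^{1/p}$.
The two ranges of $p$ are those of the Euclidean theorems of Bourgain \cite{B1}, and of Calder\'on \cite{Cal} and Coifman and Weiss \cite{CW}.
Thus both theorems have analogues on $\mathbb Z^2$, with a loss that no choice of lattice radii can avoid.

\bigskip
The proof rests on an estimate for exponential sums over one highly composite circle.
Let $\TT=\mathbb C/\OO$, let $\|\xi\|$ be the distance from $\xi$ to $\OO$, and set $e(\zeta)=\exp(2\pi i\operatorname{Re}\zeta)$.
The multiplier of $A_{\sqrt n}$ is
\[
m_n(\xi)=\frac1{|S_n|}\sum_{z\in S_n}e(\xi z),\qquad\xi\in\TT .
\]
Let $\MM(H,\rho)$ be the set of $\xi\in\TT$ within distance $\rho$ of $q^{-1}\OO$, for some integer $1\le q\le H$.
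It is a union of at most $H^3$ discs.
Call $n$ \emph{split} if it is a product of distinct primes congruent to $1$ modulo $4$.

\begin{theorem}\label{t:weyl}
Fix $\alpha\ge1$ and $0<\epsilon<1$, and let $s\ge s_0(\alpha,\epsilon)$ and $Y\ge5$.
Let $n$ be split, with all prime factors at most $Y$, and with at least $s^{1+\epsilon}\log Y$ prime factors at most $s^\alpha$.
Then, with $H=Y^{s^{1+\epsilon}}$,
\[
|m_n(\xi)|\le e^{-s},\qquad\xi\notin\MM(H,H/\sqrt n).
\]
\end{theorem}

Take $n$ to be the product of the first $k$ primes congruent to $1$ modulo $4$, and let $0<\theta<\theta'<1$.
For large $k$, the Theorem gives the bound $\exp(-k^\theta)$, with $H=\exp(k^{\theta'})$.
By Plancherel, no bound better than a multiple of $2^{-k/2}$ is possible.
The classical results on the angles of the points of $S_n$, such as \cite{EH}, correspond to frequencies very close to $0$.
Sum-product estimates do not apply directly, since the denominator of $\xi$ can be a power of $n$, while the sum has $n^{o(1)}$ terms.

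\bigskip
We view $S_n$ as a discrete cube, with one coordinate for each prime.
A martingale argument shows that $m_n$ is large on only a few small discs.
It uses a sum-product theorem of Bourgain \cite{B3}, but only for moduli much smaller than $n$.
Flipping a few coordinates of the cube then shows that the discs lie near rationals.
Counting preimages under multiplication has a precedent in the work of Host \cite{Host}, and of Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV}.
Passing rational approximations along small primes has one in Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}.
For the maximal function, the main term is treated as in \cite{MSW,KLM}.
The remainder is not small, and we control it with an orthogonality of denominators in the spirit of Ionescu and Wainger \cite{IW}.

The obstruction is described in \S\ref{s:lower}.
Theorem~\ref{t:weyl} is proved in \S\ref{s:weyl}, and Theorem~\ref{t:upper} in \S\ref{s:upper}.

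\section{The Lower Bound}\label{s:lower}

Half of every large circle lies in a sparse sublattice. This is the source of the obstruction.

\begin{lemma}\label{l:half}
For each lattice radius $\lambda>1$, there is $d\in\OO$ with $|d|\gtrsim(\log\lambda)^{1/4}$ that divides at least half of the points of $S_{\lambda^2}$.
\end{lemma}

\begin{proof}
Let $\mathsf p^a$ be the largest prime power dividing $n=\lambda^2$.
Then $n$ divides the least common multiple of $1,\dots,\mathsf p^a$, so $\mathsf p^a\gtrsim\log n$ by Chebyshev's estimate.
Let $\varpi$ be a Gaussian prime dividing $\mathsf p$, and put $d=\varpi^{\lceil a/2\rceil}$. Then $|d|\ge\mathsf p^{a/4}$.
For $z\in S_n$ we have $\varpi^a\mid z\bar z$, so $d$ divides $z$ or $\bar z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
The norm is at least $1$, so we can assume that $\tau(\Lambda)$ is large.
Select large radii $\lambda_1<\dots<\lambda_J$ in $\Lambda$, with $J\gtrsim\tau(\Lambda)$ and $\log\log\lambda_{j+1}\ge\lambda_j$.
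The numbers $d_j$ of Lemma~\ref{l:half} then satisfy $|d_{j+1}|\ge100\lambda_j$.
Put $\rho_j=\lambda_j/|d_j|\ge1$, and
\[
D_j=\{b\in\OO:|b|\le10\rho_j\},\qquad D_j'=\{b\in\OO:10\rho_j<|b|\le10.5\rho_j\}.
\]
There is $w\in\OO$ with $|w|=\rho_j$, and $(10+i)w\in D_j'$.
So $D_j'$ is not empty, and comparing areas when $\rho_j$ is large gives $|D'_j|\gtrsim|D_j|$.

By the growth of the $d_j$, the sums $\sum_jd_jb_j$ with $b_j\in D_j\cup D_j'$ are distinct.
Let $F=\sum_jd_jD_j$, and let $F_j$ be the same sum with $D_j$ replaced by $D_j'$.
The sets $F_j$ are disjoint, and $|F_j|\gtrsim|F|$.

Let $b\in D_j'$ and $d_jw\in S_{\lambda_j^2}$.
One of the four associates $w'$ of $w$ makes an angle of at most $\pi/4$ with $b$. For this one,
\[
|b-w'|^2\le|b|^2-\sqrt2\rho_j|b|+\rho_j^2<100\rho_j^2 .
\]
Therefore $A_{\lambda_j}\mathbf 1_F\ge1/8$ on $F_j$, and $\|A_\Lambda\mathbf 1_F\|_p\gtrsim J^{1/p}|F|^{1/p}$.
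\end{proof}

Some comments on this argument, and on Theorem~\ref{t:upper}, are in order.
\begin{enumerate}
\item The set $F$ is an explicit instance of the obstruction behind Bourgain's entropy criterion \cite{B2}.

\item The factorial radii, which are so good in high dimensions, are far from optimal in the plane.
The part of $k!$ composed of primes congruent to $3$ modulo $4$ has size $(k!)^{1/2+o(1)}$, and it divides every point on the circle of radius $k!$.
Using the radii $(4^j)!$ in the proof above, we see that $\sup_{k\le K}|A_{k!}|$ has norm $\gtrsim(\log K)^{1/p}$.
We do not know if this is sharp.

\item For the radii and exponents of Theorem~\ref{t:upper}, the operator $\sup_k|A_{\lambda_k}f|/(1+\log^*\lambda_k)$ is bounded on $\ell^p$.
To see this, sum $p$th powers over the values of $\log^*$.

\item The radii in Theorem~\ref{t:upper} are specially constructed, and the growth condition is stronger than the one in \cite{KLM}.
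We do not know if it can be relaxed to $\log\log t_k/\log k\to\infty$.
\end{enumerate}

\section{The Highly Composite Case}\label{s:weyl}

We prove Theorem~\ref{t:weyl}.
Points of $S_n$ are drawn uniformly at random, and $\omega(n)$ is the number of prime factors of $n$.
For coprime split $n,n'$, unique factorization gives
\begin{equation}\label{e:product}
m_{nn'}(\xi)=\EE_{w\in S_{n'}}\,m_n(w\xi).
\end{equation}
Fix a factorization $\varpi\bar\varpi$ of each prime factor of a split $n$.
A point $z\in S_n$ is a unit times a product of one factor from each pair, so $S_n$ consists of four cubes of dimension $\omega(n)$.
For a set $I$ of primes dividing $n$, let $z^I$ be the point obtained by \emph{flipping} these factors to their conjugates.
If $w$ is the product of the factors that are flipped, $I\ne\emptyset$, and the primes in $I$ are at most $Y$, then
\begin{equation}\label{e:flip}
wz^I=\bar wz,\qquad w\ne\bar w,\qquad|w|\le Y^{|I|/2}.
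\end{equation}

Throughout this section $s$ is large, and constants depend on $\alpha$ and $\epsilon$.
A prime is \emph{small} if it is at most $s^\alpha$. Set
\[
\kappa=\epsilon/10,\qquad k=\lceil s^{1+\kappa}\rceil,\qquad k_*=\lceil ks^\kappa\rceil,\qquad L=\lceil s^{2\kappa}\rceil .
\]
The main step is to show that $m_n$ is rarely large, without saying where this happens.

\begin{lemma}\label{l:cover}
Let $n$ be split, with exactly $Lk+k_*$ prime factors, all small.
Then the set $\{|m_n|\ge e^{-s}/2\}$ can be covered by $\exp(O(s^{1+2\kappa}\log s))$ discs of radius $1/\sqrt n$.
\end{lemma}

The next Lemma will locate the discs.

\begin{lemma}\label{l:locate}
Let $n$ be split, with prime factors at most $Y$, where $Y\ge5$, and let $T\ge1$ be an integer.
Suppose that $x,\xi\in\TT$ satisfy $\PP_{z\in S_n}(\|z\xi-x\|\le\delta)>2^{-T}$.
\begin{enumerate}
\item[(a)] If $x=0$ and $\delta<Y^{-T}/2$, then $\xi$ is within $\delta/\sqrt n$ of $d^{-1}\OO$, for some integer $d\mid n$ with $1\le d\le Y^T$.
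\item[(b)] If $\omega(n)\ge T$ and $\delta\le Y^{-3T}$, then $\xi\in\MM(Y^{2T},Y^{2T}\delta/\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $\xi$ and $x$ to $\mathbb C$, and let $\Omega$ be the set of $z\in S_n$ with $\|z\xi-x\|\le\delta$.

(a) For $z\in\Omega$, let $a(z)$ be the Gaussian integer nearest to $z\xi$, and put $r(z)=a(z)/z$.
Then $|\xi-r(z)|\le\delta/\sqrt n$.
If $z,z^I\in\Omega$ and $|I|\le2T$, then \eqref{e:flip} gives
\[
|wa(z^I)-\bar wa(z)|\le2Y^T\delta<1,
\]
and so $r(z^I)=r(z)$.

The reduced denominator $\mathfrak d$ of $r(z)$ divides $z$.
If for some $z\in\Omega$ it has fewer than $T$ prime factors, we are done with $d=|\mathfrak d|^2$.
Otherwise, choose for each value $r$ a set $I(r)$ of $T$ rational primes dividing $|\mathfrak d|^2$.
We claim that the map $(z,I)\mapsto z^I$, defined for $z\in\Omega$ and $I\subset I(r(z))$, is injective.
If $z^I=y^J$, then $y$ and $z$ differ by at most $2T$ flips, so $r(y)=r(z)=r$.
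Both $y$ and $z$ are then divisible by $\mathfrak d$, so they agree at the primes of $I(r)$.
Hence $I=J$ and $y=z$.
It follows that $2^T|\Omega|\le|S_n|$, which is a contradiction.

(b) Partition $S_n$ into subcubes of dimension $T$.
One of them contains two points $z,z^I$ of $\Omega$.
With $w$ as in \eqref{e:flip}, the number $q=|w-\bar w|$ is an integer with $1\le q\le2Y^{T/2}$.
Since $wz^I\xi=\bar wz\xi$, we have $\|qx\|\le2|w|\delta$.
Thus $\|yq\xi\|\le4Y^{T/2}\delta$ for every $y\in\Omega$.
Apply (a) to $q\xi$, and note that $qd\le Y^{2T}$.
\end{proof}

We use part (b) in the following way.
Suppose that $\{|m_n|>\eta\}$ is covered by $N$ discs of radius $\delta\le Y^{-3T}$.
Let $n'$ be split and coprime to $n$, with at least $T$ prime factors, all at most $Y$.
Then \eqref{e:product} shows that
\begin{equation}\label{e:extend}
|m_{nn'}(\xi)|\le\eta+N2^{-T},\qquad\xi\notin\MM(Y^{2T},Y^{2T}\delta/\sqrt{n'}).
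\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:weyl}]
Write $n=n_1n_2n_3$, where $n_1$ is a product of $Lk+k_*=O(s^{1+3\kappa})$ small primes, and $n_2$ is a product of $\lfloor\frac12s^{1+\epsilon}\log Y\rfloor$ small primes.
Then $\omega(n_3)\ge s^{1+\epsilon}/3$.

Put $T=\lceil s^{1+5\kappa/2}\rceil$ and $H_1=s^{2\alpha T}$.
We have $1/\sqrt{n_1}\le2^{-Lk}\le s^{-3\alpha T}$.
By Lemma~\ref{l:cover}, and \eqref{e:extend} with $s^\alpha$ in place of $Y$,
\[
|m_{n_1n_2}(\xi)|\le\tfrac34e^{-s},\qquad\xi\notin\MM(H_1,H_1/\sqrt{n_1n_2}).
\]
Now put $T'=\lceil s^{1+3\kappa}\rceil$.
The exceptional set above is a union of at most $H_1^3$ discs, of radius at most $H_12^{-\omega(n_2)}\le Y^{-3T'}$.
Also $H_1^32^{-T'}\le e^{-s}/4$.
A second use of \eqref{e:extend} gives $|m_n|\le e^{-s}$ off $\MM(Y^{2T'},Y^{2T'}H_1/\sqrt n)$.
Finally, $Y^{2T'}H_1\le H$.
\end{proof}

It remains to prove Lemma~\ref{l:cover}.
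We start from an estimate at rational frequencies of moderate height. Its proof is deferred to the end of the section.

\begin{lemma}\label{l:rational}
Let $n$ be split, with at least $k_*$ prime factors, all small.
Let $\mathfrak d$ be a product of $u$ Gaussian primes, whose norms are distinct small odd primes not dividing $n$.
If $s\le u\le k$ and $a\in\OO$ is coprime to $\mathfrak d$, then $|m_n(a/\mathfrak d)|\le e^{-u}$.
\end{lemma}

This implies that $m_n$ is large at few points of any fiber of a multiplication map.

\begin{lemma}\label{l:fiber}
Let $n=bn'$ be split, with small prime factors, $\omega(b)=k$ and $\omega(n')\ge k_*$.
Let $w\in S_b$ and $y\in\TT$.
At most $s^{40\alpha s}$ of the solutions $x\in\TT$ of $wx=y$ satisfy $|m_n(x)|\ge e^{-2s}$.
\end{lemma}

\begin{proof}
Let $r\in w^{-1}\OO/\OO$ have a reduced denominator with $u$ prime factors.
For a random $w'\in S_b$, the number $U$ of prime factors in the denominator of $w'r$ is binomial, with parameters $u$ and $1/2$.
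By \eqref{e:product} and Lemma~\ref{l:rational},
\[
|m_n(r)|\le\EE\,e^{s-U}=e^s\Bigl(\frac{1+e^{-1}}2\Bigr)^u\le e^{s-u/3}.
\]
This is at most $e^{-5s}$ unless $u<18s$.
In that case $r$ is a sum of fewer than $18s$ fractions $a/\varpi$, where $\varpi$ is a prime factor of $w$.
There are at most $s^{2\alpha}$ such fractions modulo $\OO$, zero included. So there are at most $s^{36\alpha s}$ exceptional $r$.

Let $X$ be the set to be counted.
Choose $|c_x|=1$ with $c_xm_n(x)=|m_n(x)|$. By Cauchy--Schwarz,
\begin{align*}
e^{-4s}|X|^2&\le\EE_{z\in S_n}\Bigl|\sum_{x\in X}c_xe(xz)\Bigr|^2\\
&\le\sum_{x,x'\in X}|m_n(x-x')|\le s^{36\alpha s}|X|+e^{-5s}|X|^2 .
\end{align*}
The bound on $|X|$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cover}]
Write $n=b_1\cdots b_Lb_*$, with $\omega(b_j)=k$ and $\omega(b_*)=k_*$.
For $0\le j\le L$, let $M_j=m_{b_{j+1}\cdots b_Lb_*}$, so that $M_0=m_n$.
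Put $\eta=e^{-s}/4$. For $\vec w\in S_{b_1}\times\dots\times S_{b_L}$, define
\[
X_{\vec w}=\{x\in\TT:|M_j(w_1\cdots w_jx)|\ge\eta\text{ for all }0\le j\le L\}.
\]
For fixed $x$ and random $\vec w$, the sequence $M_j(w_1\cdots w_jx)$ is a martingale, by \eqref{e:product}, and it is bounded by $1$.
Stop it when its modulus first falls below $\eta$. This gives $|m_n(x)|\le\eta+\PP(x\in X_{\vec w})$. Hence
\begin{equation}\label{e:survive}
\PP(x\in X_{\vec w})\ge\eta\qquad\text{if }|m_n(x)|\ge2\eta .
\end{equation}

Now fix $\vec w$, and let $W=w_1\cdots w_L$.
Put $\delta=\eta/(4\pi\sqrt{b_*})$, and take a $\delta$-dense subset $\mathcal N$ of $\TT$ with $O(\delta^{-2})$ points.
Each $x\in X_{\vec w}$ is within $\delta/|W|=\eta/(4\pi\sqrt n)$ of a point $x'$ with $Wx'\in\mathcal N$.
The functions $x\mapsto M_j(w_1\cdots w_jx)$ have Lipschitz constant at most $2\pi\sqrt n$.
So the points $x_j'=w_1\cdots w_jx'$ satisfy $|M_j(x_j')|\ge\eta/2\ge e^{-2s}$.

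We count the possible $x'=x'_0$ by working backwards.
There are $|\mathcal N|$ choices for $x_L'$.
Given $x'_{j+1}=w_{j+1}x_j'$, Lemma~\ref{l:fiber} leaves at most $s^{40\alpha s}$ choices for $x_j'$.
Thus $X_{\vec w}$ is covered by $N$ discs of radius $\eta/(4\pi\sqrt n)$, where
\[
N=|\mathcal N|\,s^{40\alpha sL}\le\exp(O(s^{1+2\kappa}\log s)).
\]

Let $Z$ be a maximal $(1/\sqrt n)$-separated subset of $\{|m_n|\ge2\eta\}$.
Each $X_{\vec w}$ contains at most $N$ points of $Z$.
Averaging over $\vec w$ and using \eqref{e:survive}, we find $|Z|\le N/\eta$.
The discs of radius $1/\sqrt n$ about the points of $Z$ form the required cover.
\end{proof}

For Lemma~\ref{l:rational} we need Bourgain's multilinear estimate \cite{B3}, in the form stated in \cite[Lemma 1]{BG}.

\begin{theorem}[Bourgain]\label{t:bourgain}
For each $\gamma>0$ there are $0<\epsilon_0,\tau_0<1$ and an integer $J$ with the following property.
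Let $q$ be any modulus, and let $X_1,\dots,X_J\subset\mathbb Z/q\mathbb Z$ satisfy $|X_i|>q^\gamma$.
Suppose that, for every $q_1\mid q$ with $q_1>q^{\epsilon_0}$, each residue class modulo $q_1$ contains fewer than $q_1^{-\gamma}|X_i|$ elements of $X_i$.
Then, for $b$ coprime to $q$,
\[
\Bigl|\sum_{x_1\in X_1}\cdots\sum_{x_J\in X_J}\exp(2\pi i\,bx_1\cdots x_J/q)\Bigr|\lesssim_\gamma q^{-\tau_0}|X_1|\cdots|X_J| .
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{l:rational}]
Let $q=|\mathfrak d|^2$, so that $u!\le q\le s^{\alpha k}$ and $\OO/\mathfrak d\OO\cong\mathbb Z/q\mathbb Z$.
Take $\gamma=\kappa/(20\alpha)$ in Theorem~\ref{t:bourgain}, and put
\[
M=\lfloor s^{\kappa/2}\rfloor,\qquad h(q_1)=\Bigl\lfloor\frac{\log q_1}{4\alpha\log s}\Bigr\rfloor .
\]
Let $q_1\mid q$ with $q_1>q^{\epsilon_0}$, and let $\mathfrak d_1$ be the divisor of $\mathfrak d$ of norm $q_1$.
As $u\ge s$, we have $h(q_1)\ge1$, and then $M^{h(q_1)}>q_1^\gamma$.
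We claim that
\begin{equation}\label{e:code}
z^I\not\equiv z\pmod{\mathfrak d_1},\qquad z\in S_n,\quad0<|I|\le2h(q_1).
\end{equation}
If not, \eqref{e:flip} shows that $\mathfrak d_1$ divides $w-\bar w$, since $z$ is coprime to $\mathfrak d$.
But $0<|w-\bar w|\le2q_1^{1/4}<|\mathfrak d_1|$.

Let $h=h(q)\le k$.
Since $JhM\le k_*$, we can choose $J$ disjoint batches of prime factors of $n$, each divided into $h$ groups of $M$ primes.
A \emph{selection} from a batch is a set $I$ consisting of one prime from each of its groups.
Fix $z\in S_n$. Let $X_i$ be the set of residues $z^I/z$ modulo $\mathfrak d$, as $I$ runs over the selections from the $i$th batch.

By \eqref{e:code}, two distinct selections that agree outside $h(q_1)$ given groups have distinct residues modulo $\mathfrak d_1$.
Therefore $|X_i|=M^h$, and each class modulo $q_1$ contains at most $M^{h-h(q_1)}$ elements of $X_i$.
So Theorem~\ref{t:bourgain} applies.

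If the selections $I_1,\dots,I_J$ give the residues $x_1,\dots,x_J$, then $z^{I_1\cup\dots\cup I_J}\equiv zx_1\cdots x_J$ modulo $\mathfrak d$.
The map $x\mapsto e(azx/\mathfrak d)$ is a primitive additive character of $\mathbb Z/q\mathbb Z$.
Hence the average of $e(az^{I_1\cup\dots\cup I_J}/\mathfrak d)$ over all selections is $O(q^{-\tau_0})$.
Flips preserve the uniform measure on $S_n$, so averaging over $z$ gives $|m_n(a/\mathfrak d)|\lesssim(u!)^{-\tau_0}$.
This is at most $e^{-u}$, as $u\ge s$ is large.
\end{proof}

\section{General Sparse Sequences}\label{s:upper}

Theorem~\ref{t:upper} follows from a uniform bound over a long range of radii.

\begin{lemma}\label{l:block}
Let $s$ be large and $K\le\exp(s^{2/3})$. Let $t_1<\dots<t_K$ satisfy
\begin{equation}\label{e:range}
(\log s)^3\le\log\log\log t_j<\sqrt s .
\end{equation}
There are lattice radii $\lambda_j$, with $|\lambda_j/t_j-1|\le e^{-s}$, so that
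\[
\Bigl\|\max_j|A_{\lambda_j}f|\Bigr\|_p\lesssim\|f\|_p,\qquad2<p<\infty .
\]
If $t_{j+1}/t_j\ge c_0>1$, the same radii satisfy this bound for each $1<p<\infty$, once $s\ge s_0(p)$.
The implied constants depend only on $p$ and $c_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Start from a large $s$, and iterate the map $s\mapsto\exp(s^{1/6})$.
The ranges \eqref{e:range} for these values of $s$ partition a half line.
Each contains at most $\exp(\sqrt s/c)\le\exp(s^{2/3})$ of the $t_k$.
Choose the $\lambda_k$ in each range by Lemma~\ref{l:block}, and choose the finitely many initial ones at will.
Two steps of the iteration increase $s$ by more than an exponential, so each value of $\log^*$ is taken in boundedly many ranges.
Thus $\Lambda$ meets $O(\tau(\Lambda))$ ranges.
For a given $p$, only finitely many radii lie in ranges with $s<s_0(p)$.
Summing $p$th powers gives the upper bound. The lower bound is Theorem~\ref{t:lower}.
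\end{proof}

The rest of the section proves Lemma~\ref{l:block}.
We will have $\lambda_j^2=n_j=n_0a_jb_j$.
The common factor $n_0$ provides cancellation, $a_j$ brings the radius up to size, and $b_j$ forces all the circles to have the same main term.

Let $N$ be the largest integer with $5^N\le\log s$. For $1\le i\le N$, set
\[
s_i=s^{5^i},\quad H_i=\exp(s_i^3),\quad H=\lceil H_N\rceil,\quad Q=H!,\quad Y=\exp(2e^{\sqrt s}).
\]
Let $n_0$ be the product of all primes up to $e^s$ that are congruent to $1$ modulo $4$.
Since $s_N\le\exp((\log s)^2)$, we have, for large $s$,
\begin{equation}\label{e:sizes}
e^s\le H\le\sqrt Y\le Y\le Q,\quad K\le\log Q,\quad\log n_0\simeq e^s,\quad\log t_j\ge(\log Q)^6 .
\end{equation}
Apply Theorem~\ref{t:weyl} with $\alpha=4$ and $\epsilon=1/2$, and with $s_i,e^s$ in place of $s,Y$. It gives
\begin{equation}\label{e:n0}
|m_{n_0}(\xi)|\le e^{-s_i},\qquad\xi\notin\MM(H_i,H_i/\sqrt{n_0}),\quad1\le i\le N .
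\end{equation}

To build $b_j$ we use the prime number theorem for Hecke characters.

\begin{lemma}\label{l:primes}
Let $Q$ be large, let $v\in\OO$ be coprime to $Q$, and let $\zeta\in\mathbb C$ satisfy $\log|\zeta|\ge(\log Q)^3$.
There is a Gaussian prime $\varpi$ of prime norm with $\varpi\equiv v\pmod Q$ and $|\varpi-\zeta|\le|\zeta|/Q$.
\end{lemma}

\begin{proof}
The classical zero-free region gives the following; see the main theorem of \cite{Kai}.
There are absolute constants $c_1,c_2>0$ so that, if $\mathcal D\subset\{|z|<X\}$ is open and convex, and $\log Q\le c_2\sqrt{\log X}$, then
\[
\sum_{\substack{\varpi\in\mathcal D\\ \varpi\equiv v\ (Q)}}\log|\varpi|^2
=\frac{c_1}{|(\OO/Q\OO)^\times|}\int_{\mathcal D}\bigl(1-\chi|z|^{2\beta-2}\bigr)\,dz+O\bigl(X^2e^{-c_2\sqrt{\log X}}\bigr).
\]
Here $\beta$ is the possible exceptional zero modulo $Q$, and $\chi=\pm1$ if it exists, while $\chi=0$ otherwise.
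One has $1-\beta\ge Q^{-O(1)}$, by \cite{Stark}.
Take $X=2|\zeta|$, and let $\mathcal D$ be the disc of radius $|\zeta|/Q$ about $\zeta$.
The main term is at least $X^2Q^{-O(1)}$.
It dominates the error, as well as the contribution of the $O(X)$ primes whose norm is not prime.
\end{proof}

Let $\mathsf U$ be the group of all $\bar v/v$ with $v\in(\OO/Q\OO)^\times$.
Let $\Gamma$ be the product of $\mathsf U$ with the group of $Q$th roots of unity, so that $|\Gamma|\le Q^3$.
Put $M=\lceil5\log_2Q\rceil$.
There are $g_1,\dots,g_M\in\Gamma$ for which the law of $\prod_{i\in I}g_i$, over a random subset $I$, is within $1/Q$ of uniform in $\ell^1(\Gamma)$.
This is the argument of Erd\H os and R\'enyi \cite{ER}.
By Plancherel, the square of this distance is at most $\sum_{\chi\ne1}\prod_i|1+\chi(g_i)|^2/4$.
For random $g_i$, the sum has mean less than $|\Gamma|2^{-M}\le Q^{-2}$.

We now make three choices.

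First, for $j\le K$ and $i\le M$, use Lemma~\ref{l:primes} to find a prime $\varpi_{j,i}$ for which $\bar\varpi_{j,i}/\varpi_{j,i}$ is congruent modulo $Q$ to the first coordinate of $g_i$, and is within $O(1/Q)$ of the second.
Take $|\zeta|=4^le^{(\log Q)^3}$, with a different $1\le l\le KM$ for each pair $(j,i)$.
These primes have distinct norms, and moduli between $Q$ and $e^{2(\log Q)^3}$.

Second, choose pairwise coprime split numbers $a_j$, with prime factors in $(H,Y]$, so that
\[
R_j=\frac{t_j}{\sqrt{n_0a_j}\,\prod_i|\varpi_{j,i}|}\quad\text{satisfies}\quad Q^{2j}\le R_je^{-2(\log Q)^3}\le Q^{2j+1}.
\]
This can be done one prime at a time.
By \eqref{e:sizes}, $R_j$ is too large when $a_j=1$, and each new prime lowers it by a factor of at most $Q$.
The primes do not run out, because their logarithms have sum $\gtrsim Y$, while $\sum_j\log t_j\le K\sqrt Y$.

Third, let $w_j$ be the product of the $\varpi_{j,i}$ and of one Gaussian prime above each prime factor of $a_j$.
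Use Lemma~\ref{l:primes} to find $\varpi_j$ with $w_j\varpi_j\equiv1\pmod Q$ and $|\varpi_j-R_j|\le R_j/Q$. Define
\[
b_j=|\varpi_j|^2\prod_i|\varpi_{j,i}|^2,\qquad n_j=n_0a_jb_j,\qquad\lambda_j=\sqrt{n_j}.
\]
Then $n_j$ is split, $|\lambda_j/t_j-1|\le1/Q$, and $\log b_j\lesssim(\log Q)^4$.
The numbers $a_jb_j$ are pairwise coprime, and coprime to $Q$.
Write $A_j=A_{\lambda_j}$ and $\rho_j=4H^2/\lambda_j$.

\bigskip
We turn to the main term.
A tilde denotes the Fourier transform on $\mathbb C$, and $\sigma_t$ is the uniform probability measure on the circle of radius $t$.
Let $\nu$ be the law of $z_0u$ modulo $Q$, for independent uniform $z_0\in S_{n_0}$ and $u\in\mathsf U$. It does not depend on $j$.
For $r\in Q^{-1}\OO$, put $\widehat\nu(r)=\EE\,e(rz_0u)$. We claim that
\begin{equation}\label{e:major}
m_{n_j}(r+\beta)=\widehat\nu(r)\,\widetilde\sigma_{t_j}(\beta)+O(e^{-s}),\qquad r\in Q^{-1}\OO,\quad|\beta|\le\rho_j .
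\end{equation}

Indeed, a uniform point of $S_{n_j}$ has the form $z_0w$, where $w$ is obtained from $w_j\varpi_j$ by conjugating each prime factor with probability $1/2$.
Condition on $z_0$, and on all of these choices except those at the $\varpi_{j,i}$. Then
\[
w=w'\prod_{i\in I}\bar\varpi_{j,i}/\varpi_{j,i},
\]
where $I$ is a random subset, and the residue of $w'$ modulo $Q$ lies in $\mathsf U$.
The product is congruent to the first coordinate of $\prod_{i\in I}g_i$, and is within $O(M/Q)$ of the second.
We may replace $\prod_{i\in I}g_i$ by a uniform element of $\Gamma$, at a cost of $1/Q$.
Since $|\beta z_0w|\le4H^2$, the conditional expectation of $e((r+\beta)z_0w)$ is
\[
\EE_{u\in\mathsf U}\,e(rz_0u)\cdot\widetilde\sigma_{t_j}(\beta)+O(H^2M/Q).
\]
Averaging over $z_0$ proves \eqref{e:major}.

Fix an even Schwartz function $\psi\ge0$ of integral one, with $\widetilde\psi$ supported in $|\xi|\le1/4$.
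Let $\psi_Q(x)=Q^{-2}\psi(x/Q)$.
Let $B_j$ be convolution with $Q^2\nu(x\bmod Q)\,(\sigma_{t_j}*\psi_Q)(x)$.
By Poisson summation its multiplier is
\[
\widehat B_j(\xi)=\sum_{r\in Q^{-1}\OO}\widehat\nu(r)\,\widetilde\sigma_{t_j}(\xi-r)\,\widetilde\psi(Q(\xi-r)).
\]
So the kernel is a symmetric probability measure. Moreover,
\begin{equation}\label{e:B}
\Bigl\|\max_j|B_jf|\Bigr\|_p\lesssim\|f\|_p
\end{equation}
for $p>2$, and for $p>1$ in the lacunary case.
To see this, let $\Phi(y)=(1+|y|)^{-3}$, and choose representatives $a$ modulo $Q$ with $|a|\le Q$. Then
\[
|B_jf(x)|\lesssim\sum_a\nu(a)\sum_{y\in\OO}(\sigma_{t_j/Q}*\Phi)(y)\,|f(x-a-Qy)| .
\]
On each coset of $Q\OO$, rescale $|f|$ and extend it to a function $F$ that is constant on unit squares.
The inner sum is comparable to $\sigma_{t_j/Q}*\Phi*F$ throughout the corresponding square.
Thus \eqref{e:B} follows from the Euclidean maximal theorems for all radii \cite{B1} and for lacunary radii \cite{Cal,CW}.

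\bigskip
The remainder $E_j=A_j-B_j$ is not small, as Lemma~\ref{l:half} would suggest.
But we can say where its multiplier is large.
For $1\le i\le N$, put $T_i=\lceil\log Y\rceil^{2i}$, and let $D=Y^{T_N}\max_jb_j$. We have
\begin{equation}\label{e:T}
T_N\log Y=\exp(O(N\sqrt s))=o(\log n_0),\qquad\log D\lesssim(\log Q)^4 .
\end{equation}
Let $\mathfrak E_j$ be the union of the discs of radius $\rho_j$ with centers in $(Qd)^{-1}\OO$, over integers $d\mid a_jb_j$ with $1\le d\le D$.
Let $\mathfrak E_j^*$ be the union of those discs whose centers are not in $Q^{-1}\OO$.
Both sets are symmetric about the origin.

\begin{lemma}\label{l:approx}
For $j\le K$ and $1\le i\le N$, there are convolution operators $P_{j,i}$ and $P'_{j,i}$ with
\begin{align*}
\|A_j-P_{j,i}\|_{2\to2}&\le e^{-s_i},&\|P_{j,i}\|_{\infty\to\infty}&\lesssim H_i^3,\\
\|P_{j,i}-P'_{j,i}\|_{2\to2}&\le H2^{-T_i},&\|P'_{j,i}\|_{\infty\to\infty}&\lesssim H^6Y^{3T_i}.
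\end{align*}
The multiplier of $P'_{j,i}$ is supported in $\mathfrak E_j$.
\end{lemma}

\begin{proof}
Points of $\TT$ with integer denominators at most $X$ are $X^{-2}$-separated.
Suppose that $\rho\le X^{-2}/4$.
For any set of such points, a sum of smooth bumps gives a \emph{cutoff} $0\le\chi\le1$, equal to $1$ within distance $\rho$ of the set, and to $0$ beyond distance $2\rho$.
Its kernel has $\ell^1$ norm $O(X^3)$.
Both cutoffs below meet the condition on $\rho$, by \eqref{e:T}.

Let $\chi$ be the cutoff for $\MM(H_i,H_i/\sqrt{n_0})$, and put
\[
\mu(\xi)=\EE_{w\in S_{a_j}}(\chi m_{n_0})(w\xi).
\]
By \eqref{e:product} and \eqref{e:n0}, $|\mu-m_{n_0a_j}|\le e^{-s_i}$.
Replacing $\xi$ by $w\xi$ in a multiplier does not change the $\ell^1$ norm of its kernel. So the kernel of $\mu$ has norm $O(H_i^3)$.

With $\delta=2H^2/\sqrt{n_0}$, the support of $\chi$ gives
\[
|\mu(\xi)|\le\sum_{q\le H}\PP_{w\in S_{a_j}}(\|wq\xi\|\le\delta).
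\]
By \eqref{e:T}, Lemma~\ref{l:locate}(a) applies with $T=T_i$.
So $|\mu(\xi)|\le H2^{-T_i}$, unless $\xi$ is within $\delta/\sqrt{a_j}$ of $(qd)^{-1}\OO$, for some $q\le H$ and some $d\mid a_j$ with $d\le Y^{T_i}$.
Let $\chi'$ be the cutoff for this exceptional set.

Define $P_{j,i}$ and $P'_{j,i}$ by the multipliers $\EE_{v\in S_{b_j}}\mu(v\xi)$ and $\EE_{v\in S_{b_j}}(\chi'\mu)(v\xi)$.
The four bounds follow.
If $\chi'(v\xi)\ne0$, then $\xi$ is within $2\delta/\sqrt{a_jb_j}=\rho_j$ of $(qdv)^{-1}\OO\subset(Qdb_j)^{-1}\OO$.
So $\xi\in\mathfrak E_j$.
\end{proof}

We draw two conclusions. The first is that
\begin{equation}\label{e:small}
|\widehat E_j(\xi)|\lesssim e^{-s},\qquad\xi\notin\mathfrak E_j^* .
\end{equation}
If $\xi$ is within $\rho_j$ of $Q^{-1}\OO$, this is \eqref{e:major}, together with $\widetilde\psi(Q\beta)=1+O(Q\rho_j)$.
Otherwise $\xi\notin\mathfrak E_j$.
Then $|m_{n_j}(\xi)|\lesssim e^{-s}$, by Lemma~\ref{l:approx} with $i=1$.
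And $|\widehat B_j(\xi)|\lesssim(t_j\rho_j)^{-1/2}\lesssim H^{-1}$, by the decay of $\widetilde\sigma_1$.

The second is that
\begin{equation}\label{e:disjoint}
\mathfrak E_j^*\cap(\mathfrak E_{j_1}+\dots+\mathfrak E_{j_h})=\emptyset,\qquad j\notin\{j_1,\dots,j_h\},\quad1\le h\le N .
\end{equation}
A center $r$ of $\mathfrak E_j^*$ lies in $(Qd)^{-1}\OO$, but not in $Q^{-1}\OO$.
A sum $r'$ of centers of the other sets lies in $(Qd')^{-1}\OO$, where $d'\le D^N$ is coprime to $d$.
Hence $r\ne r'$, and
\[
|r-r'|\ge(QD^{N+1})^{-1}\ge\exp(-(\log Q)^5).
\]
By \eqref{e:sizes}, this exceeds $(N+1)\max_j\rho_j$.

\begin{proof}[Proof of Lemma~\ref{l:block}]
The sets $\mathfrak E_j^*$ are pairwise disjoint, by \eqref{e:disjoint} with $h=1$.
With \eqref{e:small}, this gives
\[
\sum_j|\widehat E_j(\xi)|^2\le4+O(Ke^{-2s})\lesssim1 .
\]
So $f\mapsto\max_j|E_jf|$ is bounded on $\ell^2$.
It is also bounded on $\ell^\infty$.
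Interpolation and \eqref{e:B} complete the case $p>2$.

\smallskip
Now suppose that the $t_j$ are lacunary.
Fix an integer $l\ge2$ with $l'=l/(l-1)<p$, and take $s$ so large that $l\le N$ and $K^l\le e^s$.
Constants may depend on $l$.
Let $G_1,\dots,G_K$ be disjoint finite sets, with union $G$, and put
\[
u_j=A_j\mathbf 1_{G_j},\qquad V_j=\sum_{i<j}u_i,\qquad V=\sum_ju_j .
\]
It is enough to show that
\begin{equation}\label{e:dual}
\|V\|_l\lesssim|G|^{1/l}.
\end{equation}
Indeed, let $f\ge0$ be finitely supported, and let $G=\{\max_jA_jf>y\}$.
Partition $G$ so that $A_jf>y$ on $G_j$.
Then $y|G|\le\langle f,V\rangle\lesssim\|f\|_{l'}|G|^{1/l}$.
This is the weak type $(l',l')$ inequality, and we interpolate it with the $\ell^\infty$ bound.

Telescoping gives $V^l\lesssim\sum_ju_j^l+\sum_ju_jV_j^{l-1}$.
As $0\le u_j\le1$, the first sum has $\ell^1$ norm at most $|G|$.
In the second, write $u_j=B_j\mathbf 1_{G_j}+E_j\mathbf 1_{G_j}$.
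By positivity, and \eqref{e:B} on $\ell^{l'}$,
\[
\sum_j\langle B_j\mathbf 1_{G_j},V_j^{l-1}\rangle\le\bigl\langle\mathbf 1_G,\max_jB_j(V^{l-1})\bigr\rangle\lesssim|G|^{1/l}\|V\|_l^{l-1}.
\]
The terms with $E_j$ expand into at most $K^l$ inner products, and we claim that each satisfies
\begin{equation}\label{e:multi}
|\langle E_j\mathbf 1_{G_j},u_{j_1}\cdots u_{j_{l-1}}\rangle|\lesssim e^{-s}|G|,\qquad j_1,\dots,j_{l-1}<j .
\end{equation}
Granting this, we have $\|V\|_l^l\lesssim|G|+|G|^{1/l}\|V\|_l^{l-1}$.
Since $\|V\|_l$ is finite, \eqref{e:dual} follows.

To prove \eqref{e:multi}, we change the factors of the product one at a time, in two rounds.
In the first round, replace $u_{j_i}$ by $P_{j_i,i}\mathbf 1_{G_{j_i}}$, for $i=1,\dots,l-1$ in turn.
In the second, replace these by $P'_{j_i,i}\mathbf 1_{G_{j_i}}$, in the same order.
At each step, estimate the change in $\ell^2$, and the other factors in $\ell^\infty$.
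By Lemma~\ref{l:approx}, the $i$th steps of the two rounds change the product by at most a constant times
\[
e^{-s_i}\prod_{h<i}H_h^3\cdot|G|^{1/2}
\qquad\text{and}\qquad
H^{6l}2^{-T_i}\prod_{h<i}Y^{3T_h}\cdot|G|^{1/2}.
\]
Both are $O(e^{-s}|G|^{1/2})$.
For the first, use $s_{h+1}=s_h^5$ and $\log H_h=s_h^3$.
For the second, use $T_1\ge(\log Y)^2$, $T_{h+1}\ge T_h(\log Y)^2$ and $H\le Y$.

Let $W$ be the final product. Then $\|W\|_2\lesssim|G|^{1/2}$, and the Fourier transform of $W$ is supported in $\mathfrak E_{j_1}+\dots+\mathfrak E_{j_{l-1}}$.
By \eqref{e:disjoint} and \eqref{e:small}, $\widehat E_j=O(e^{-s})$ on this set.
So $|\langle E_j\mathbf 1_{G_j},W\rangle|\lesssim e^{-s}|G|$.
Since $\|E_j\mathbf 1_{G_j}\|_2\le2|G|^{1/2}$, the replacements also cost $O(e^{-s}|G|)$.
This proves \eqref{e:multi}, and with it Lemma~\ref{l:block} and Theorem~\ref{t:upper}.
\end{proof}

\end{document}
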